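\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Dih}{\operatorname{Dih}}
\newcommand{\F}{\mathbb F}

\title{Nakajima-extremal curves of type (ib) in characteristic $2$\\ as fibre products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $q=2^h\ge8$, Tafazolian constructed ordinary bielliptic curves of
genus $q+1$ in characteristic $2$ whose full automorphism group is
$\Dih(C_q)\times C_2$, and showed that they are of type \textup{(ib)} in
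the sense of Giulietti and Korchm\'aros.  We give a shorter proof of this
theorem.  A single substitution exhibits each curve as the fibre product
of a dihedral cover and a double cover of the line, so that the group acts
factor by factor.  The proof needs neither the Castelnuovo--Severi
inequality nor the Giulietti--Korchm\'aros classification.  Reversing the
substitution gives a short proof that all curves of type \textup{(ib)}
are of this form.
\end{abstract}

\section{Introduction}

All curves are smooth, projective and irreducible over a fixed
algebraically closed field $k$ of characteristic $2$.  We write $g$ for
the genus, $\gamma$ for the $2$-rank, and $\Dih(C_q)$ for the dihedral
group with $2q$ elements.  A curve is \emph{ordinary} if $\gamma=g$, and
an involution is \emph{bielliptic} if its quotient has genus $1$.

Giulietti and Korchm\'aros \cite[Theorem~1.2]{GK} classified the pairs
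$(X,S)$, with $X$ a curve of genus $g\ge2$ and $S\le\Aut(X)$ a $2$-group,
subject to
\[
\begin{array}{ll}
\textup{(I)}  & |S|\ge8\ \text{ and }\ |S|>2(g-1),\\[1mm]
\textup{(II)} & \text{no point of $X$ is fixed by all of $S$}.
\end{array}
\]
They call a central involution $\nu$ of $S$ \emph{inductive} when
$g(X/\langle\nu\rangle)\ge2$ and both conditions pass to the pair
$(X/\langle\nu\rangle,S/\langle\nu\rangle)$.  From their work we need only
the definition of one case, in the formulation of
\cite[Theorem~1.1]{Taf}.  A pair satisfying (I) and (II) is of
\emph{type} (ib) if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is ordinary and bielliptic, and $|S|=4(g-1)$;
\item $S=(C\times\langle u\rangle)\rtimes\langle w\rangle$, with $C$ cyclic
of order $g-1$, $u$ a central involution, $w$ an involution, and
$S/\langle u\rangle$ dihedral;
\item exactly two central involutions of $S$ are inductive, and they lie
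in $C\times\langle u\rangle$.
\end{enumerate}
Such a pair attains Nakajima's bound $|S|\le4(\gamma-1)$, which holds for
all $2$-groups of automorphisms when $\gamma\ge2$
\cite[Theorem~1]{Nakajima}.

The paper \cite{GK} contains an infinite family attaining the bound with
$S$ dihedral, but only isolated examples of type (ib).  Korchm\'aros asked
for an infinite family of this type (see \cite[Problem~1.6]{Taf}), and
Tafazolian answered with the following theorem.

\begin{theorem}[Tafazolian {\cite[Theorem~1.7]{Taf}}]\label{thm:main}
Fix $q=2^h$ with $h\ge3$, an ordinary elliptic curve $E$, a nonzero
invariant differential $\omega$ on $E$, and $\lambda\in k^\times$.  Write
$T=E[q](k)$.  There is an $f\in H^0(E,\mathcal O_E(\sum_{P\in T}[P]))$ with
$\Res_P(f\omega)=\lambda$ for all $P\in T$.  Up to isomorphism, the curve
$X=X(E,\omega,\lambda,q)$ defined by
\[
        k(X)=k(E)(z),\qquad z^2+z=f,
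\]
does not depend on $f$, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is an ordinary bielliptic curve of genus $q+1$.
\item Its only bielliptic involution is the deck involution $u$ of $X\to E$.
\item $\Aut(X)\cong\Dih(C_q)\times C_2$, a group of order $4q=4(g(X)-1)$.
\item No point of $X$ is fixed by all of $\Aut(X)$, and the pair
$(X,\Aut(X))$ is of type \textup{(ib)}.
\item Some cyclic group $C$ of order $q$ acts freely on $X$, with $X/C$
ordinary of genus $2$.
\end{enumerate}
\end{theorem}

The proof in \cite{Taf} obtains $f$ from a Riemann--Roch count and the
residue theorem.  It lifts a translation and $[-1]$ to $X$ separately and
checks the relations between the lifts.  It then deduces (ii) from the
Castelnuovo--Severi inequality, and (iv) from the classification theorem
of \cite{GK} by excluding the other cases.

We start instead from the dihedral group $\Delta=T\rtimes\langle[-1]\rangle$.
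It has a subgroup of index $2$ that is simply transitive on $T$ and has
rational quotient.  A suitable coordinate $v$ on that quotient is, up to a
scalar, the required function $f$, and $v^2+v$ is invariant under all of
$\Delta$.  For a suitable $\beta\in k$, the substitution $s=z+\beta v$
turns the equation of $X$ into
\[
        s^2+s=\beta^2(v^2+v).
\]
On this equation $\Delta\times C_2$ acts coordinatewise, and there are no
relations to check.

For (ii) we count the zeros of $r+u^*r$.  This is the classical device for
bounding the number of fixed points of an automorphism
\cite[Section~V.1]{FK}.  Part (iv) is read off from the definition.  The
computation of genera and $2$-ranks, and the passage from (ii) to an upper
bound for $|\Aut(X)|$, are routine and are done as in \cite{Taf}.  For two
particular curves of genus $9$, the function $f^2+f$ already occurs in
\cite[Propositions~5.8 and~7.2]{Taf}, where it is used to find plane models.

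Section~2 recalls the textbook facts we need and constructs $v$.
Section~3 proves Theorem~\ref{thm:main}.  Section~4 is not needed for that
proof; it uses the same equation to recover the converse and the
parametrization in \cite[Theorems~5.6 and~5.10]{Taf}, without the
Artin--Schreier descent lemma of that paper.

\section{Preliminaries}\label{sec:prelim}

Besides Riemann--Hurwitz we use the Deuring--Shafarevich formula
\cite[Theorem~11.62]{HKT}: for a finite $2$-group $H\le\Aut(Y)$,
\begin{equation}\label{eq:DS}
 \gamma(Y)-1=|H|\bigl(\gamma(Y/H)-1\bigr)+\sum_\Omega\bigl(|H|-|\Omega|\bigr),
\end{equation}
where $\Omega$ runs over the short orbits, those with $|\Omega|<|H|$.  When
$H$ acts freely, the two formulas become
\begin{equation}\label{eq:free}
 g(Y/H)-1=\frac{g(Y)-1}{|H|},\qquad
 \gamma(Y/H)-1=\frac{\gamma(Y)-1}{|H|}.
\end{equation}
If a nonconstant $f\in k(Y)$ has only simple poles, then $z^2+z=f$ defines
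a Galois double cover of $Y$.  It is branched exactly at those poles, with
different exponent $2$ above each \cite[Proposition~3.7.8]{Stichtenoth}.

For the following facts see \cite[Chapters~III and~V]{Silverman}.  An
elliptic curve $E$ over $k$ is ordinary exactly when $j(E)\ne0$.  In that
case $E[2^h](k)$ is cyclic of order $2^h$, and every automorphism of the
curve $E$ is a translation $P\mapsto P+Q$ or a \emph{reflection}
$P\mapsto Q-P$.  Reflections have fixed points, because doubling is
surjective.  A nonzero invariant differential $\omega$ has no zeros or
poles, and it is fixed by every automorphism, because $-1=1$ in $k$.

From now on $E$ is ordinary, $q=2^h\ge4$ and $T=E[q](k)$.  The
automorphisms of $E$ preserving the set $T$ form the group
\[
        \Delta=\{P\mapsto Q\pm P : Q\in T\}\cong\Dih(C_q).
\]

\begin{lemma}\label{lem:v}
There is a function $v\in k(E)$ with pole divisor $\sum_{P\in T}[P]$ such
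that $v\omega$ has the same nonzero residue at all points of $T$ and
$t=v^2+v$ is $\Delta$-invariant.
\end{lemma}

\begin{proof}
The translations by points of $2T$, together with the reflections
$P\mapsto Q-P$ for $Q\in T\setminus2T$, form a subgroup $\Delta_0$ of index
$2$ in $\Delta$.  It has order $q$, and the orbit of $0$ is $T$.  Since
$\Delta_0$ contains a reflection, $E\to E/\Delta_0$ is ramified, so
$E/\Delta_0\cong\mathbf P^1$ by Riemann--Hurwitz.

Choose a coordinate $v$ on this line with $T$ lying over $\infty$.  On $E$
the function $v$ has degree $q$ and $q$ distinct poles, so these are
simple.  The residues of $v\omega$ on $T$ are therefore nonzero, and they
are equal because $v\omega$ is $\Delta_0$-invariant.

Finally, $\Delta/\Delta_0$ acts on the line by an involution fixing
$\infty$.  In characteristic $2$ this must be $v\mapsto v+e$ with
$e\in k^\times$.  Replacing $v$ by $v/e$ makes it $v\mapsto v+1$, which
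fixes $v^2+v$.
\end{proof}

\section{The construction}\label{sec:construction}

\subsection{The cover as a fibre product}\label{sec:product}

This subsection uses only $q\ge4$, so it also defines
$X(E,\omega,\lambda,4)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, apart from \textup{(ii)--(iv)}]
Take $v$ and $t$ from Lemma~\ref{lem:v}, and let $c\in k^\times$ be the
scalar for which $cv\omega$ has residue $\lambda$ along $T$.  Then $cv$ is
an admissible choice of $f$.  Any other choice differs from it by a
function without poles, that is, by a constant.  Writing that constant as
$e^2+e$, we remove it by $z\mapsto z+e$.  So every choice of $f$ gives the
curve
\begin{equation}\label{eq:X}
        X:\quad z^2+z=cv.
\end{equation}
It is a double cover of $E$ branched at the $q$ points of $T$, each with
different exponent $2$.  Riemann--Hurwitz and \eqref{eq:DS} give
$g(X)=q+1=\gamma(X)$, which is (i).

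Choose $\beta\in k$ with $\beta^2+\beta=c$ and put $s=z+\beta v$.  Then
$k(X)=k(E)(s)$ and
\begin{equation}\label{eq:product}
        s^2+s=\beta^2v^2+(c+\beta)v=\beta^2t.
\end{equation}
In other words, $X$ is the normalized fibre product of
$t\colon E\to\mathbf P^1$ with the double cover $s^2+s=\beta^2t$ of the
line.  As $t$ is $\Delta$-invariant, the maps
\[
        (P,s)\longmapsto(\delta P,\ s+\varepsilon),
        \qquad \delta\in\Delta,\quad \varepsilon\in\F_2,
\]
form a subgroup $S=\Delta\times\langle u\rangle$ of $\Aut(X)$.

Let $C\le\Delta$ be the group of translations, which is cyclic of order
$q$.  It acts freely on $E$, hence on $X$, and \eqref{eq:free} gives
$g(X/C)=\gamma(X/C)=2$.  This is (v).
\end{proof}

\subsection{The full automorphism group}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)--(iv)}]
(ii) We claim that every nonconstant $r\in k(X)$ of degree less than $q$
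lies in $k(E)$.  Replacing $r$ by $1/(r-e)$ for a suitable $e\in k$, we may
assume that $r$ is regular at the $q$ fixed points of $u$.  Then $r+u^*r$
lies in $k(E)$ and vanishes on $T$.  It has at most $2\deg r$ poles on $X$,
counted with multiplicity, hence at most $\deg r<q$ on $E$.  So it is zero,
and $u^*r=r$ as claimed.

If $u'$ is a bielliptic involution, the Weierstrass coordinates of
$X/\langle u'\rangle$ have degrees $4$ and $6$ on $X$.  Since $q\ge8$, both
are fixed by $u$.  They generate the fixed field of $u'$, so $u=u'$.

(iii) By (ii), $u$ is central in $\Aut(X)$.  Thus
$\Aut(X)/\langle u\rangle$ acts faithfully on $E$ and preserves the branch
locus $T$.  Hence $|\Aut(X)|\le2|\Delta|=|S|$, and $\Aut(X)=S$.

(iv) Conditions (I) and (a) follow from (i) and $|S|=4q$, and (b) holds
with $w=[-1]\in\Delta$.  Because $C$ acts freely, every $S$-orbit has at
least $q$ points, which gives (II).

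The central involutions of $S$ are $u$, $a$ and $au$, where $a$ is the
involution in $C$.  The quotient by $u$ has genus $1$, so $u$ is not
inductive.  Each $\nu\in\{a,au\}$ induces a nontrivial translation of $E$
and so has no fixed point.  By \eqref{eq:free}, $X/\langle\nu\rangle$ has
genus $q/2+1$.  The group $S/\langle\nu\rangle$ has order $2q$, and its
orbits have at least $q/2$ points.  So $\nu$ is inductive, and (c) holds.
\end{proof}

\section{The converse and the parameter space}\label{sec:converse}

\subsection{The converse}

To identify an arbitrary curve of type (ib) we look for the function $s$
of \eqref{eq:product}.  It comes from the canonical map of a quotient of
genus $2$.

\begin{theorem}[{\cite[Theorem~5.6]{Taf}}]\label{thm:converse}
Suppose that $(Y,S)$ is of type \textup{(ib)} and $g(Y)=q+1$.  Then
$q=2^h\ge4$, the curve $Y$ is isomorphic to some $X(E,\omega,\lambda,q)$,
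and $S\cong\Dih(C_q)\times C_2$.  The group $S$ is a Sylow $2$-subgroup of
$\Aut(Y)$, and equals $\Aut(Y)$ when $q\ge8$.
\end{theorem}

\begin{proof}
The order $|S|=4q$ is a power of $2$, and (I) for the quotient by an
inductive involution gives $q\ge4$.

\emph{Step 1: the elliptic quotient.}  We begin with the orbit count of
\cite[Section~3]{GK}.  In \eqref{eq:DS} for $S$ the left side is $q$, and
each term $4q-|\Omega|$ lies in $[2q,4q)$.  This forces $\gamma(Y/S)=0$ and
exactly two short orbits, with lengths adding up to $3q$.  Being powers of
$2$, the lengths are $q$ and $2q$.  So all orbits have at least $q$ points
and, as in the proof of (iv), a central involution without fixed points is
inductive.

Let $u$ now denote the product of the two inductive central involutions.
By (c) it is not inductive, so it has $n>0$ fixed points, and these form a
union of short orbits of $S$.  For $E=Y/\langle u\rangle$, formula
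\eqref{eq:DS} reads $q=2(\gamma(E)-1)+n$.  Hence $n\le q+2<2q$, so $n=q$ and
$\gamma(E)=1$.  The Jacobian of $E$ is an isogeny factor of that of $Y$, so
$E$ is ordinary, and therefore of genus $1$.

\emph{Step 2: the translations.}  Take a branch point of $Y\to E$ as origin.
In $S/\langle u\rangle$, a group of order $2q$, the translations form a
subgroup of index at most $2$ acting freely on the $q$ branch points.  This
subgroup thus has order $q$, and consists of the translations by
$T=E[q](k)$.  Consequently the branch locus is $T$ and
$S/\langle u\rangle=\Delta$.

Let $A\le S$ be the preimage of the translations.  The centre of $\Delta$
consists of translations, so $A$ contains both inductive involutions and is
not cyclic.  A lift of a generating translation therefore has order $q$
rather than $2q$, and $A=C\times\langle u\rangle$ with $C$ cyclic and acting
freely on $Y$.

\emph{Step 3: the equation.}  By \eqref{eq:free}, $Z=Y/C$ has genus $2$.  Its
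quotient by $u$ is the elliptic curve $F=E/T$.  Since $Y\to Z$ and $E\to F$
are unramified, $Z\to F$ ramifies only at the point $W$ above $0$.  The
pullback of a nonzero invariant differential of $F$ vanishes only at $W$.
So $2[W]$ is canonical, and $H^0(Z,\mathcal O_Z(2[W]))$ has a basis $1,s$.

The involution $u$ acts on this space.  It does not fix $s$, because $F$ has
no function of degree $1$.  After scaling $s$ we thus have $u^*s=s+1$.  Then
$k(Y)=k(E)(s)$, and $s^2+s$ lies in $H^0(F,\mathcal O_F(2[0]))$.  That space
has the basis $1,t$, since the function $t$ of Lemma~\ref{lem:v} is
$T$-invariant with pole divisor $2\sum_{P\in T}[P]$.  Adding a constant to
$s$, we obtain $s^2+s=\beta^2t$ for some $\beta\in k$.

Now $z=s+\beta v$ satisfies \eqref{eq:X} with $c=\beta^2+\beta$, and $c\ne0$
because $z\notin k(E)$.  Thus $Y\cong X(E,\omega,\lambda,q)$ with
$\lambda=\Res_0(cv\omega)$.  The group $S$ consists of all lifts of elements
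of $\Delta$, so it is the group $\Delta\times\langle u\rangle$ of
Section~\ref{sec:product}.  The last assertion follows from Nakajima's bound
and Theorem~\ref{thm:main}(iii).
\end{proof}

\subsection{The parameter space}

For each $j\in k^\times$ fix an elliptic curve $E_j$ with invariant $j$ and a
nonzero invariant differential $\omega_j$ on it.

\begin{corollary}[compare {\cite[Theorem~5.10]{Taf}}]
For $q=2^h\ge8$, every curve of type \textup{(ib)} and genus $q+1$ is
isomorphic to $X(E_j,\omega_j,\lambda,q)$ for exactly one pair
$(j,\lambda)\in(k^\times)^2$.
\end{corollary}

\begin{proof}
Existence follows from Theorem~\ref{thm:converse}, since rescaling $\omega$
only rescales $\lambda$.  By Theorem~\ref{thm:main}(ii), an isomorphism
between two of these curves induces an isomorphism of their elliptic
quotients matching the branch loci.  So the two values of $j$ agree, and the
induced map lies in $\Delta$.  After composing with an automorphism we may
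assume that it is the identity.

The two equations $z^2+z=cv$ and $z'^2+z'=c'v$ then define the same
extension of $k(E_j)$.  Hence $r=z+z'$ lies in $k(E_j)$ and satisfies
$r^2+r=(c+c')v$.  All poles of $r^2+r$ have even order, so $c=c'$ and the
two values of $\lambda$ agree.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main}(ii) fails for $q=4$.  A reflection in $\Delta_0$ has
exactly two fixed points on $E$, both outside $T$.  Its lift fixing $s$ fixes
exactly the four points above them.  For $q=4$, formula \eqref{eq:DS} shows
that the quotient by this lift has $2$-rank $1$.  Being ordinary, it has
genus $1$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{FK}
H.~M. Farkas and I.~Kra,
\emph{Riemann Surfaces},
Graduate Texts in Mathematics 71, Springer, 1980.

\bibitem{GK}
M.~Giulietti and G.~Korchm\'aros,
Large $2$-groups of automorphisms of algebraic curves over a field of
characteristic $2$,
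\emph{J. Algebra} \textbf{427} (2015), 264--294.
Earlier version: arXiv:1104.5159.

\bibitem{HKT}
J.~W.~P. Hirschfeld, G.~Korchm\'aros and F.~Torres,
\emph{Algebraic Curves over a Finite Field},
Princeton University Press, 2008.

\bibitem{Nakajima}
S.~Nakajima,
$p$-ranks and automorphism groups of algebraic curves,
\emph{Trans. Amer. Math. Soc.} \textbf{303} (1987), 595--607.

\bibitem{Silverman}
J.~H. Silverman,
\emph{The Arithmetic of Elliptic Curves}, 2nd ed.,
Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem{Stichtenoth}
H.~Stichtenoth,
\emph{Algebraic Function Fields and Codes}, 2nd ed.,
Graduate Texts in Mathematics 254, Springer, 2009.

\bibitem{Taf}
S.~Tafazolian,
Nakajima-extremal Artin--Schreier covers of ordinary elliptic curves in
characteristic $2$,
arXiv:2609.14830 (2026).

\end{thebibliography}

\end{document}
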